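\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{C\arabic{Condition}}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{On the Strong Feller Property and Pathwise Uniqueness for SDEs with Singular Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} We consider functional SDEs with non-degenerate noise, memory of length $r$ and a measurable, locally unbounded drift. Under a Kato-type bound on the drift, the segment process is strong Feller at all times $t>r$ if and only if it is Feller at time $r$. It is then continuous in total variation for $t>2r$. Both times and the range of integrability exponents are optimal. We prove pathwise uniqueness for drifts $\int k(t,X(t+s))\,\mu(\mathrm{d}s)$ with $k$ in the Krylov--R\"ockner class and an arbitrary finite measure $\mu$. This removes, for these drifts, the gap between past and present required by Bachmann. We also characterize stability, and show that for general functional drifts the noise does not improve on Osgood's uniqueness criterion.
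\end{abstract}

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{eq}
\mathrm{d}X^x(t)=B(t,X^x)\dd t+\sigma(t,X^x(t))\dd W(t),\qquad X^x_0=x\in\Co:=C([-r,0],\R^d).
\end{equation}
Here $r>0$ is fixed, $X_t(s):=X(t+s)$ for $s\in[-r,0]$, and $W$ is a Brownian motion in $\R^d$. The coefficients are Borel, $\sigma$ takes values in $\R^{d\times d}$, and $B(t,\cdot)$ depends only on the path up to time $t$.

Without memory, strong well-posedness for bounded drifts is due to Zvonkin \cite{Zv} and Veretennikov \cite{Ver}. Krylov and R\"ockner \cite{KR} treated drifts in $L^q(L^p)$ with $d/p+2/q<1$. See \cite{Zh,XXZZ} for Sobolev diffusion coefficients and \cite{RZ} for critical exponents. With memory, boundedness of the drift is not enough, by Tsirelson's example \cite{Ts}. In \cite{B1,Hu,WYZ} a singular function of the present state is combined with a functional of Lipschitz type.

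The strong Feller property on $\Co$ was obtained from Harnack inequalities in \cite{ERS,WY}, and for a singular non-functional part of the drift in \cite{B2}. The work closest to ours is Bachmann's paper \cite{B3}, where the functional part itself is singular. There $\sigma$ is Lipschitz and $\int|B|^2\dd t$ is controlled by a function in $L^{d+1}$. The strong Feller theorem of \cite{B3} also requires continuity of $B(t,\cdot)$ for $t<r$ and a uniform integrability condition on $|B|^2$. Its uniqueness and stability theorems require that the functional part ignores a window $(t-\delta,t]$ of fixed length. For its model drift
\begin{equation}\label{model}
B(t,\omega)=\int_{[-r,0]}k(t,\omega(t+s))\,\mu(\mathrm{d}s),
\end{equation}
this excludes even Lebesgue measure.

We give necessary and sufficient conditions for the strong Feller property and for stability, and prove pathwise uniqueness for \eqref{model} with every finite $\mu$. Like Maslowski and Seidler \cite{MS} and Bachmann \cite{B2,B3}, we compare \eqref{eq} with the drift-free equation. Their method rests on convergence of the Girsanov densities, which can fail under our hypotheses. We use only uniform integrability of the densities.

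For uniqueness we apply the It\^o--Tanaka trick \cite{Zv,FGP} to each delay separately. This leaves an integral at the borderline of Young's theory. We estimate it scale by scale with a logarithmic loss, which a pathwise Gronwall argument can absorb. Dyadic and Young-type arguments in regularization by noise go back to \cite{Da,CG} (see \cite{BLM} for recent work), and the use of maximal functions to \cite{CD,Zh}.

\begin{Notation}
Let $\Omega:=C([-r,\infty),\R^d)$, with natural filtration $(\mathcal F_t)$. We write
$$\omega^*(t):=\sup_{-r\le s\le t}|\omega(s)|,\qquad a:=\sigma\sigma^\top,\qquad L^q_p(T):=L^q([0,T];L^p(\R^d)).$$
A pair $(p,q)\in(2,\infty)^2$ is \emph{subcritical} if $d/p+2/q<1$. As in \cite{KR}, a solution is required to have \emph{finite energy}: $\int|B(t,X)|^2\dd t<\infty$ a.s.\ on bounded time intervals. The law of the solution of \eqref{eq} is $Q^x$, and for $B=0$ it is $P^x$. The law of the drift-free diffusion started at $z\in\R^d$ at time $s$ is $P_{s,z}$.

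A Borel function $\Phi$ of $\omega|_{[-r,T]}$ is \emph{almost continuous at} $x\in\Co$ if for each $\eta>0$ there is a continuous function $\Psi$ of $\omega|_{[-r,T]}$ with $P^y(|\Phi-\Psi|>\eta)\le\eta$ for all $y$ in a neighbourhood of $x$. Vector-valued integrals that do not converge absolutely are read as $0$.
\end{Notation}

\begin{Condition}\label{ell}
For each $T$ there is $\Lambda$ with $\Lambda^{-1}I\le a\le\Lambda I$ on $[0,T]\times\R^d$. The drift-free equation is unique in law from every starting point $(s,z)$.
\end{Condition}

\begin{Condition}\label{kato}
For each $T$ there are a constant $K$ and a Borel function $F\ge0$ such that
$$\lim_{h\downarrow0}\ \sup_{s\le T,\,z\in\R^d}\E_{P_{s,z}}\int_s^{(s+h)\wedge T}F(t,\omega(t))\dd t=0$$
and, for all $t\le T$ and $\omega\in\Omega$,
$$\int_0^t|B(s,\omega)|^2\dd s\le\int_0^tF(s,\omega(s))\dd s+K\big(1+\omega^*(t)^2\big).$$
\end{Condition}

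\begin{Condition}\label{mem}
$B(t,\omega)$ depends on $\omega$ only through $\omega_t$.
\end{Condition}

\begin{Condition}[at a point $x\in\Co$]\label{cont}
For each $t<r$, the function $\Phi_t(\omega):=\int_0^tB(s,\omega)\dd s$ of $\omega|_{[-r,r]}$ is almost continuous at $x$.
\end{Condition}

\begin{Condition}\label{sob}
The bounds on $a$ in \ref{ell} hold. There is a subcritical pair $(p_0,q_0)$ such that, for all $T$ and $R$, $\sigma(t,\cdot)$ is uniformly continuous, uniformly in $t\le T$, and $\1_{|z|\le R}\nabla\sigma\in L^{q_0}_{p_0}(T)$.
\end{Condition}

\begin{Condition}\label{struct}
For a finite measure space $(\mathcal A,\mu)$ and jointly measurable $k_\alpha(t,z)$ and $\theta_\alpha(t)$,
$$B(t,\omega)=V(t,\omega)+\int_{\{\alpha:\,\theta_\alpha(t)>0\}}k_\alpha\big(t,\omega(\theta_\alpha(t))\big)\,\mu(\mathrm{d}\alpha),$$
where the following hold.
\begin{enumerate}
\item For some subcritical $(p,q)$ and all $T,R$, $\int\|\1_{|z|\le R}\,k_\alpha\|_{L^q_p(T)}\,\mu(\mathrm{d}\alpha)<\infty$.
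\item $\theta_\alpha(t)\le t$, and for each $T$ there is $c\ge1$ with $c^{-1}(t-s)\le\theta_\alpha(t)-\theta_\alpha(s)\le c(t-s)$ for all $\alpha$ and $0\le s\le t\le T$.
\item $V$ is non-anticipating. Whenever $\omega=\hat\omega$ on $[-r,S]$ with $S\ge0$, there are $K,\delta>0$, depending on $\omega,\hat\omega,S$, with $|V(t,\omega)-V(t,\hat\omega)|\le K(\omega-\hat\omega)^*(t)$ for $S\le t\le S+\delta$.
\end{enumerate}
\end{Condition}

Thus $V$ may be the sum of a locally Lipschitz functional and arbitrary measurable functionals of the initial segment and of $\omega|_{[-r,t-\delta]}$. We can now state our results.

\begin{Theorem}[Existence]\label{T:ex}
Under \ref{ell} and \ref{kato}, equation \eqref{eq} has a global weak solution for every $x$, and its law is unique on every interval $[-r,T]$. For all $T$ and $m\ge1$,
$$\E_{Q^x}\Big(\omega^*(T)^2+\int_0^T|B(t,\omega)|^2\dd t\Big)^m\le C_{T,m}\big(1+\|x\|_\infty^2\big)^m.$$
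\end{Theorem}

\begin{Theorem}[Pathwise Uniqueness]\label{T:pu}
Under \ref{sob} and \ref{struct}, two solutions of \eqref{eq} up to a stopping time $\tau$, with the same initial segment, filtration and Brownian motion, agree a.s.\ up to $\tau$.
\end{Theorem}

\begin{Theorem}[Strong Feller Property]\label{T:sf}
Assume \ref{ell}--\ref{mem} and let $x\in\Co$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\lim_{y\to x}\E f(X^y_r)=\E f(X^x_r)$ for all bounded continuous $f:\Co\to\R$.
\item[(b)] $\lim_{y\to x}\E f(X^y_t)=\E f(X^x_t)$ for all $t>r$ and all bounded Borel $f:\Co\to\R$.
\end{enumerate}
Both hold if \ref{cont} holds at $x$. They imply that for $t>2r$ the law of $X^y_t$ converges in total variation to that of $X^x_t$ as $y\to x$.
\end{Theorem}

\begin{Theorem}[Stability]\label{T:st}
Assume \ref{ell}--\ref{mem} and pathwise uniqueness, for instance \ref{sob} and \ref{struct}. Then \eqref{eq} has strong solutions, and for $x\in\Co$ the following are equivalent.
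\begin{enumerate}
\item[(a)] \ref{cont} holds at $x$.
\item[(b)] $\|X^y_r-X^x_r\|_\infty\to0$ in probability as $y\to x$.
\item[(c)] As $y\to x$, $\E\|X^y_t-X^x_t\|_\infty^\gamma\to0$ for all $t\ge0$ and $\gamma>0$, and $\E|f(X^y_t)-f(X^x_t)|\to0$ for all $t>r$ and all bounded Borel $f$.
\end{enumerate}
\end{Theorem}

The structure in \ref{struct} cannot be replaced by H\"older continuity of $B$, nor by any modulus that fails Osgood's test for ordinary differential equations.

\begin{Theorem}[Osgood's Criterion]\label{T:os}
Let $\sigma=I$, and let $\varpi:[0,\infty)\to[0,\infty)$ be continuous, concave and strictly increasing with $\varpi(0)=0$. Pathwise uniqueness holds for all bounded $B$ with $|B(t,\omega)-B(t,\hat\omega)|\le\varpi(\|\omega_t-\hat\omega_t\|_\infty)$ if and only if $\int_0^1\mathrm{d}u/\varpi(u)=\infty$. If the integral is finite, there is a counterexample of the form $B(t,\omega)=b(t,\omega(\theta(t)))$ with $\theta$ nondecreasing.
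\end{Theorem}

\begin{Remark}\
\begin{enumerate}
\item \emph{Comparison with \cite{B3}.} By Theorem \ref{A:free}, the limit condition in \ref{kato} holds for $F\in L^{d+1}$, the case of \cite{B3}. Finite energy is then automatic, by stopping and Krylov's estimate for It\^o processes \cite{K86}. If $a$ is uniformly continuous in space, uniformly in $t\le T$, every $F\in L^q_p(T)$ with $1<p,q<\infty$ and $d/p+2/q<2$ is allowed.

If $B(t,\cdot)$ is continuous for $t<r$, then \ref{cont} holds everywhere. Indeed, truncating $B$ at length $n$ makes $\Phi_t$ continuous and changes it by at most $n^{-1}\int_0^t|B|^2\dd s$.

The drifts in the uniqueness theorem of \cite{B3} satisfy \ref{struct} with a single $\alpha$, $\theta(t)=t$ and $p=q=2d+2$. So Theorems \ref{T:ex}--\ref{T:st} contain the four main theorems of \cite{B3}.

\item \emph{Distributed delays.} Assume \ref{sob} and consider \eqref{model} with any finite signed measure $\mu$. Let $k=k_1+k_2$, where $k_1\in L^q_p(T)$ for all $T$ and a subcritical $(p,q)$, and $k_2$ has linear growth. As in \cite{B3}, let $k(t,\cdot)$ be continuous and of uniformly linear growth for $t<r$. Then all our conditions hold.

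For \ref{struct}, take $\theta_s(t)=t+s$ and put the part with $t+s\le0$ into $V$. For \ref{kato}, use Jensen's inequality and $F(t,z)=C\int|k_1(t-s,z)|^2\,|\mu|(\mathrm{d}s)$, which lies in $L^{q/2}_{p/2}(T)$. For \ref{cont}, split $\Phi_t$ according to whether $\omega$ is evaluated in $[-r,0]$, $(0,\eps)$ or $[\eps,r]$. The first part is continuous. The second tends to $0$ in $L^1(P^y)$ as $\eps\to0$, uniformly for bounded $y$, by Theorem \ref{A:free}. The third is covered by Lemma \ref{L:ac}(ii).

\item \emph{The times are optimal.} For $t\le r$ the segment $X^x_t$ determines $x(0)$, so there is no strong Feller property.

Continuity in total variation can fail for all $t\le2r$. Let $d=1$, $\sigma=1$, and for $n\ge n_0$ put $I_n=(8^{-n},2\cdot8^{-n})$ and $J_n=(\frac34 2^{-n},\frac54 2^{-n})$. Choose $n_0$ so large that $I_{n_0}\subset(0,r)$ and that, with probability at least $0.9$, $|W|<2^{-m-2}$ on $I_m$ for all $m\ge n_0$. Set $B(t,\omega)=8^{n/2}$ if
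$$t-r\in I_n,\qquad\omega(t-r)\in J_n,\qquad\omega(I_m)\cap J_m=\emptyset\ \text{ for }n_0\le m<n,$$
and $B=0$ otherwise. At most one $n$ is active on each path, so $\int|B|^2\dd t\le1$ and \ref{ell}--\ref{cont} hold. On the event just described, the solution from $0$ has no drift, while the solution from the constant $2^{-n}$ has drift $8^{n/2}$ on $r+I_n$. The probability of a positive increment over $r+I_n$ is thus at most $0.6$ for the former and at least $0.7$ for the latter. If $r<t\le2r$, then $r+I_n\subset[t-r,t]$ for large $n$.

\item \emph{The range $d/p+2/q<2$ is optimal.} Let $\sigma=I$ and
$$F(t,z)=\frac{\1\{|z|^2<t<(r\wedge1)/2\}}{t\log(1/t)}.$$
Then $F\in L^q_p(T)$ whenever $1<p,q<\infty$ and $d/p+2/q\ge2$. The ergodic theorem for $e^{u/2}W(e^{-u})$ gives $\int F(t,W(t))\dd t=\infty$ a.s. By Fatou's lemma there are distinct $\eps_n\in(0,n^{-2})$ such that $\int F(t,\eps_ne_1+W(t))\dd t\ge n^2r$ with probability at least $1-1/n$. Let $g_n(t)=n\cos(t/\eps_n)\1_{(r/2,r)}(t)e_1$. Set $B(t,\omega)=g_n(t)$ if $\omega(0)=\eps_ne_1$ and $\int F(s,\omega(s))\dd s\ge n^2r$, and $B=0$ otherwise.

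The equation is explicitly solvable, and \ref{mem} and the inequality in \ref{kato} hold. Since $|\int_0^tg_n\dd s|\le2/n$, Theorem \ref{T:sf}(a) holds at $x=0$. The statistic $\xi_n=\|g_n\|_{L^2}^{-2}\int g_n\cdot\mathrm{d}\omega$ is a function of $\omega_{3r/2}$. It tends in probability to $0$ under $Q^0$ and to $1$ under $Q^{\eps_ne_1}$. The union of the events $\{\xi_n>1/2\}$ along a sparse subsequence therefore violates (b).

\item We do not know whether Theorem \ref{T:pu} extends to $d/p+2/q=1$.
\end{enumerate}
\end{Remark}

\section{A-priori Estimates and Existence}
Assume \ref{ell} and \ref{kato}, fix $T$, and put $e(t):=\int_0^t|B(s,\omega)|^2\dd s$. Khasminskii's lemma and the Markov property give, for every $\lambda>0$ and with constants independent of $x$,
\begin{equation}\label{khas}
\E_{P^x}\exp\Big(\lambda\int_0^TF(t,\omega(t))\dd t\Big)\le C_\lambda,\qquad\E_{P^x}e(T)\le C(1+\|x\|_\infty^2).
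\end{equation}
Under $P^x$, the process $W=\int_0^\cdot\sigma^{-1}\dd\omega$ is a Brownian motion. With $\beta:=\sigma^{-1}B$, define
$$\cE(t):=\exp\Big(\int_0^t\beta\cdot\mathrm{d}W-\frac12\int_0^t|\beta|^2\dd s\Big).$$
We show that $Q^x=\cE(T)P^x$ on $\mathcal F_T$.

\begin{proof}[Proof of Theorem \ref{T:ex}]
Let $\tau_n:=T\wedge\inf\{t:e(t)\ge n\}$. By Novikov's criterion, $Q_n:=\cE(\tau_n)P^x$ is a probability measure. Put
$$\xi(t):=\Lambda\int_0^{t\wedge\tau_n}F(s,\omega(s))\dd s-\frac\Lambda2\,e(t\wedge\tau_n).$$
Since $|\beta|^2\le\Lambda|B|^2$, the Cauchy--Schwarz inequality gives
$$\E_{Q_n}\exp\xi(t)\le\E_{P^x}\exp\Big(\Lambda\int_0^TF\dd s+\int_0^{t\wedge\tau_n}\beta\cdot\mathrm{d}W-\int_0^{t\wedge\tau_n}|\beta|^2\dd s\Big)\le C_{2\Lambda}^{1/2}.$$
Condition \ref{kato} yields
\begin{equation}\label{en}
e(t\wedge\tau_n)\le2\Lambda^{-1}\xi(t)^++2K\big(1+\omega^*(t\wedge\tau_n)^2\big).
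\end{equation}
Under $Q_n$, the process $N(t):=\omega(t\wedge\tau_n)-x(0)-\int_0^{t\wedge\tau_n}B\dd s$ is a martingale whose bracket is bounded uniformly in $n$. Divide $[0,T]$ by points $t_i=ih$ with $12Kh\le1$. Then
$$\omega^*(t_{i+1}\wedge\tau_n)^2\le3\omega^*(t_i\wedge\tau_n)^2+3h\,e(t_{i+1}\wedge\tau_n)+12\sup|N|^2.$$
Inserting \eqref{en}, absorbing the resulting $\omega^*$ term and iterating, we obtain
$$\omega^*(\tau_n)^2+e(\tau_n)\le C\Big(1+\|x\|_\infty^2+\sup|N|^2+\sum_i\xi(t_i)^+\Big).$$
The $m$-th moment of the right side under $Q_n$ is at most $C_m(1+\|x\|_\infty^2)^m$ for all $n$. In particular $\E_{P^x}\cE(T)\ge Q_n(\tau_n=T)\to1$, so $\cE$ is a martingale. The measures $\cE(T)P^x$ on $\mathcal F_T$ are consistent, and by Girsanov's theorem they define a global weak solution $Q^x$. The moment bound follows by monotone convergence on the events $\{\tau_n=T\}$.

Conversely, take any solution on $[-r,T]$ and remove its drift up to $\tau_n$ by Girsanov's theorem. By Theorem \ref{A:free}(i), the new law agrees with $P^x$ up to $\tau_n$. Hence the original law agrees with $\cE(T)P^x$ on $\{\tau_n=T\}$. These events increase to a set of full measure because the energy is finite.
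\end{proof}

\section{Strong Feller Property}
Throughout this section \ref{ell}--\ref{mem} hold and $y_n\to x$ in $\Co$. Paths are restricted to a fixed interval $[-r,T]$. Part (iii) of the next lemma plays the role of the convergence theorem of \cite{B2}, but does not require the limit to be identified first.

\begin{Lemma}\label{L:ac}\
\begin{enumerate}
\item[(i)] For $y$ in a bounded set, $A\in\mathcal F_T$ and $\lambda>1$,
$$Q^y(A)\le\lambda P^y(A)+C/\log\lambda,\qquad P^y(A)\le\lambda Q^y(A)+C/\log\lambda.$$
\item[(ii)] For $\eps>0$, every Borel function of $\omega|_{[\eps,T]}$ is almost continuous at $x$.
\item[(iii)] Let $X_n$ have law $Q^{y_n}$ and converge uniformly, in probability, to some process $X$. Then the law of $X$ is absolutely continuous with respect to $P^x$. Moreover $\Phi(X_n)\to\Phi(X)$ in probability whenever $\Phi$ is almost continuous at $x$.
\end{enumerate}
\end{Lemma}
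\begin{proof}
(i) By \eqref{khas} and Theorem \ref{T:ex}, $|\log\cE(T)|$ has bounded expectation under both $P^y$ and $Q^y$. Split $A$ according to whether $|\log\cE(T)|\le\log\lambda$.

(ii) By Lusin's theorem, the function agrees with a continuous function of $\omega|_{[\eps,T]}$ outside a set of $P^x$-measure at most $\eta/2$. The set where they differ depends only on $\omega|_{[\eps,T]}$. By Theorem \ref{A:free}(iii), its $P^y$-measure is at most $\eta$ for $y$ near $x$.

(iii) The measures $P^{y_n}$ are tight, so they converge weakly to $P^x$ by Theorem \ref{A:free}(iii). Passing to the limit in (i) gives $\E g(X)\le\lambda\E_{P^x}g+C/\log\lambda$ for continuous $g$ with values in $[0,1]$. By regularity this extends to indicators of Borel sets, which proves absolute continuity.

Now let $\Psi$ correspond to $\Phi$ and $\eta$. The probability that $|\Phi-\Psi|>\eta$ at $X$, or at $X_n$ for large $n$, is at most $\lambda\eta+C/\log\lambda$. Also $\Psi(X_n)\to\Psi(X)$ in probability. Let $n\to\infty$, then $\eta\to0$, then $\lambda\to\infty$.
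\end{proof}

\begin{Lemma}\label{L:lim}
Let $T>r$ and let $(X_n,W_n)$ be weak solutions starting from $y_n$. Along a subsequence, copies of them converge uniformly a.s.\ to a pair $(X,W)$ with
$$X(t)=x(0)+A(t)+\int_0^t\sigma(s,X(s))\dd W(s),\qquad\int_0^T|B(s,X)|^2\dd s<\infty.$$
Here $W$ is a Brownian motion in the filtration of $(X,A,W)$, and $A(t)-A(r)=\int_r^tB(s,X)\dd s$ for $t\ge r$. If \ref{cont} holds at $x$, then $(X,W)$ solves \eqref{eq}.
\end{Lemma}
\begin{proof}
Put $A_n:=\int_0^\cdot B(s,X_n)\dd s$. By Theorem \ref{T:ex}, the triples $(X_n,A_n,W_n)$ are tight. By Skorokhod's representation we may assume that a subsequence converges a.s.\ to $(X,A,W)$. The energy of $X$ is finite by \eqref{khas} and Lemma \ref{L:ac}(iii).

Lemma \ref{L:ac} gives $\sigma(s,X_n(s))\to\sigma(s,X(s))$ in probability for each $s>0$. Since $\sigma$ is bounded, we can pass to the limit in the martingales $(X_n-y_n(0)-A_n,W_n)$ and their brackets. Thus $W$ is a Brownian motion and $N:=X-x(0)-A$ is a martingale, with
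$$\mathrm{d}\langle N\rangle=a(s,X(s))\dd s,\qquad\mathrm{d}\langle N,W\rangle=\sigma(s,X(s))\dd s.$$
So $N-\int\sigma(s,X(s))\dd W$ has zero bracket and vanishes.

For $r<s<t$, the integral $\int_s^tB(u,\omega)\dd u$ is a function of $\omega|_{[s-r,T]}$ by \ref{mem}. Lemma \ref{L:ac} therefore gives $A(t)-A(s)=\int_s^tB(u,X)\dd u$, and we let $s\downarrow r$. Under \ref{cont}, the same lemma gives $A(t)=\Phi_t(X)$ for $t<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sf}]
Lemma \ref{L:lim} and uniqueness in law show that \ref{cont} implies (a). Applying (b) with $t$ close to $r$ gives convergence of the finite-dimensional distributions on $(0,r]$. By tightness, (b) implies (a).

Assume (a), and let $X$ be a limit as in Lemma \ref{L:lim}. Put
$$\tilde N(t):=X(t)-x(0)-\int_0^tB(s,X)\dd s.$$
By (a), $X$ has the law $Q^x$ up to time $r$. Hence on $[0,r]$ the process $\tilde N$ is a martingale in the filtration of $X$, with bracket $\int a(s,X(s))\dd s$. The same holds on $[r,T]$, where $\tilde N$ is adapted to that filtration and has the increments of $\int\sigma(s,X(s))\dd W$. So $X$ solves \eqref{eq} with the Brownian motion $\int\sigma^{-1}\dd\tilde N$, and has the law $Q^x$ up to time $T$. For $r<t\le T$, the function $f(\omega_t)$ depends only on $\omega|_{[t-r,T]}$. Lemma \ref{L:ac} now gives the convergence in (b) along a subsequence of every sequence $y_n\to x$. This proves (b).

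For the last assertion we adapt the classical proof that a product of two strong Feller kernels is continuous in total variation \cite[Chapter IX]{DM}. Let $t>2r$ and fix $s\in(r,t-r)$. Put $y_0:=x$, and let $\nu_n$ be the law of $X^{y_n}_s$.

By \ref{mem}, under $\sum_{n\ge0}2^{-n-1}P^{y_n}$ the ratio $\cE(t)/\cE(s)$ has a nonnegative version $\cE_{s,t}$ that is a Borel function of $\omega|_{[s-r,t]}$. Let $\E_{s,\xi}$ refer to the path that has segment $\xi\in\Co$ at time $s$ and then follows $P_{s,\xi(0)}$. Define $\Pi f(\xi):=\E_{s,\xi}[\cE_{s,t}f(\omega_t)]$ if $\E_{s,\xi}\cE_{s,t}=1$, and $\Pi f(\xi):=0$ otherwise. The Markov property of the drift-free diffusion and the martingale property of $\cE$ give
$$\E f(X^{y_n}_t)=\nu_n(\Pi f),\qquad n\ge0.$$
Let $(z_i)$ be dense in $\R^d$ and put $\pi:=\sum_i2^{-i}P_{s,z_i}(\omega_t\in\cdot)$. Since $t-r>s$, Theorem \ref{A:free}(iii) shows that each measure $\Pi(\xi,\cdot)$ is absolutely continuous with respect to $\pi$.

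Take any Borel functions $f_n$ with $|f_n|\le1$. Along a subsequence, $f_n\to f$ weakly$^*$ in $L^\infty(\pi)$. Along it, $g_m:=\sup_{n\ge m}|\Pi f_n-\Pi f|$ decreases to $0$ pointwise. By (b) at time $s$,
$$\limsup_n|\nu_n(\Pi f_n)-\nu_0(\Pi f_n)|\le2\nu_0(g_m),$$
and the right side tends to $0$ as $m\to\infty$. As $(y_n)$ and $(f_n)$ were arbitrary, the laws converge in total variation.
\end{proof}

\section{Pathwise Uniqueness and Stability}
\begin{Notation}
Let $\cD_j$ consist of the closed dyadic subintervals of $[0,T]$ of length $2^{-j}T$. Sums over intervals always run over dyadic intervals. We write $I_t:=I\cap[0,t]$, $[f]_u^v:=f(v)-f(u)$ and $\osc(f,I):=\sup_{u,v\in I}|[f]_u^v|$, with $\osc(f,\emptyset):=0$.
\end{Notation}

\begin{Lemma}\label{L:det}\
\begin{enumerate}
\item[(i)] Let $\kappa\ge1$ and $\gamma>1/\kappa$. Let $f$ be continuous on a compact interval $I$, with $|[f]_u^v|\le|u-v|^\gamma(m(u)+m(v))$ for all $u\ne v$. Then $\osc(f,I)\le C_{\gamma,\kappa}|I|^{\gamma-1/\kappa}\|m\|_{L^\kappa(I)}$.
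\item[(ii)] Let $G$ and $D$ be continuous on $[u,v]$, with $D$ of bounded variation. If $I$ is dyadic and contains $[u,v]$, then
$$\Big|\int_u^v(G-G(u))\dd D\Big|\le\sum_{I'\subset I}\osc(G,I'\cap[u,v])\,\osc(D,I'\cap[u,v]).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Given $u\in I$, choose nested intervals $I^n\ni u$ with $I^0=I$ and $|I^n|=2^{-n}|I|$. Choose $u_n\in I^n$ with $m(u_n)\le|I^n|^{-1/\kappa}\|m\|_{L^\kappa(I)}$, where $u_0$ does not depend on $u$. Sum the bounds on $|f(u_{n+1})-f(u_n)|$.

(ii) Extend $G$ and $D$ continuously by constants outside $[u,v]$. The left Riemann sums over the successive dyadic partitions of $I$ start from $0$ and converge to the integral. Halving $I'$ changes the sum by at most the term indexed by $I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pu}]
\emph{Step 1: localization.} Call the solutions $X$ and $\hat X$. By stopping, we may assume that $\tau\le T$ and that $|X|$, $|\hat X|$ and both energies are bounded by a constant $R$ up to $\tau$. All processes are considered up to $\tau$. Set $k_\alpha=0$ for $|z|>R$. By moving the factor $\|k_\alpha\|_{L^q_p(T)}$ into $\mu$ and normalizing, we may assume that $\mu$ is a probability measure and that these norms are bounded in $\alpha$.

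Choose $\kappa>2$, smaller than $p,q,p_0,q_0$, with $\kappa(d/p+2/q)<2$ and $\kappa(d/p_0+2/q_0)<2$. Then
\begin{equation}\label{kry}
\E\int_0^\tau\big(|g(t,X(t))|^\kappa+|g(t,\hat X(t))|^\kappa\big)\dd t\le C\|g\|_{L^q_p(T)}^\kappa,
\end{equation}
and likewise for $(p_0,q_0)$. Indeed, without drift this follows from Theorem \ref{A:free}(i) and (ii), even with a slightly larger $\kappa$. The Girsanov density has all moments because the energy is bounded, so H\"older's inequality gives \eqref{kry}. Fix $\gamma\in(1/\kappa,1/2)$ and $\nu\in(2,\kappa)$.

Write $Z:=X-\hat X=D+N$ and $\rho(t):=\sup_{s\le t}|Z(s)|$, where
$$D:=\int_0^\cdot\big(B(s,X)-B(s,\hat X)\big)\dd s,\qquad N:=\int_0^\cdot\big(\sigma(s,X(s))-\sigma(s,\hat X(s))\big)\dd W(s).$$
Put $f_\alpha(t,z):=k_\alpha(\theta_\alpha^{-1}(t),z)\,(\theta_\alpha^{-1})'(t)$ for $0<t<\theta_\alpha(T)$, and $f_\alpha:=0$ otherwise. These functions are bounded in $L^q_p(T)$. Let
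$$Y_\alpha(t):=\int_0^{t\vee0}\big(f_\alpha(s,X(s))-f_\alpha(s,\hat X(s))\big)\dd s.$$
By \eqref{kry}, Fubini's theorem and a change of variables,
\begin{equation}\label{Drep}
D(t)=\int_0^t\big(V(s,X)-V(s,\hat X)\big)\dd s+\int Y_\alpha(\theta_\alpha(t))\,\mu(\mathrm{d}\alpha).
\end{equation}

\emph{Step 2: the oscillation of $Y_\alpha$.} Let $U_\alpha$ be the solution given componentwise by Theorem \ref{A:pde} for $f_\alpha$, and let $\mm_\alpha$ be the function from Lemma \ref{A:max}. The map $f\mapsto U$ is bounded and linear, so all objects below have versions that are jointly measurable in $\alpha$. The identities hold a.s.\ for $\mu$-almost every $\alpha$, and the constants do not depend on $\alpha$.

Let $\mm_\sigma(t,\cdot)$ be the Hardy--Littlewood maximal function of $\1_{|z|\le3R}|\nabla\sigma(t,z)|$. Then $\mm_\sigma\in L^{q_0}_{p_0}(T)$. For a.e.\ $t$ and all $|z|,|z'|\le R$ we have \cite[Appendix A]{CD}
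$$|\sigma(t,z)-\sigma(t,z')|\le C|z-z'|\big(\mm_\sigma(t,z)+\mm_\sigma(t,z')\big).$$
Define
$$m_\alpha(t):=1+\1_{t\le\tau}\big((\mm_\alpha+\mm_\sigma)(t,X(t))+(\mm_\alpha+\mm_\sigma)(t,\hat X(t))\big).$$
By \eqref{kry}, $\sup_\alpha\E\int_0^Tm_\alpha^\kappa\dd t<\infty$. Dropping the index $\alpha$ for the moment, put
\begin{gather*}
G(t):=\nabla U(t,X(t)),\qquad\hat G(t):=\nabla U(t,\hat X(t)),\\
\Delta(t):=U(t,X(t))-U(t,\hat X(t))-G(t)Z(t),\\
M:=\int_0^\cdot\big(G(s)\sigma(s,X(s))-\hat G(s)\sigma(s,\hat X(s))\big)\dd W(s).
\end{gather*}
The processes $G$ and $\hat G$ are bounded and continuous. It\^o's formula applies to $U$ by mollification and \eqref{kry}. Applying it along both solutions and subtracting gives, for $u\le v\le\tau$,
\begin{equation}\label{ito}
\begin{aligned}
{[Y]_u^v}={}&[\Delta]_u^v+[G]_u^v\,Z(v)+G(u)[N]_u^v-[M]_u^v\\
&-\int_u^v(G-\hat G)B(s,\hat X)\dd s-\int_u^v(G-G(u))\dd D.
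\end{aligned}
\end{equation}

Let $\ell=\ell(u,v):=|u-v|^{1/2}+|[X]_u^v|+|[\hat X]_u^v|$. Lemma \ref{A:max} gives
\begin{equation}\label{two}
|G-\hat G|\le C|Z|m,\qquad|\Delta|\le C|Z|^2m,\qquad|[G]_u^v|\le C\ell\,(m(u)+m(v)).
\end{equation}
We claim that, for $u<v\le t\le\tau$,
\begin{equation}\label{four}
|[\Delta]_u^v|\le C\rho(t)\,\ell\,(m(u)+m(v)).
\end{equation}
If $\rho(t)\le\ell$, this follows from the second bound in \eqref{two}. If $\ell<\rho(t)$, use Lemma \ref{A:max} to expand $U$ along each solution between the times $u$ and $v$. This gives
$$[\Delta]_u^v=(G(u)-\hat G(u))[\hat X]_u^v-[G]_u^v\,Z(v)+O\big(\ell^2(m(u)+m(v))\big),$$
and \eqref{four} follows from the other two bounds in \eqref{two}.

The integrands of $N$ and $M$ are bounded by $C\rho m$. Divide them by $\rho$, with $0/0:=0$, and call the resulting stochastic integrals, stopped at $\tau$, $\tilde N$ and $\tilde M$. Since $\rho$ is continuous and nondecreasing, integration by parts in $M=\int\rho\dd\tilde M$ gives
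\begin{equation}\label{abel}
\osc(M,I_t)\le2\rho(t)\osc(\tilde M,I),\qquad\text{and likewise}\qquad\osc(N,I_t)\le2\rho(t)\osc(\tilde N,I).
\end{equation}
For a dyadic interval $I$ define
\begin{align*}
H(I)&:=|I|^{1/2-\gamma}+\sup_{u,v\in I_\tau,\ u<v}\frac{\ell(u,v)}{|u-v|^\gamma}\qquad(\sup\emptyset:=0),\\
w_\alpha(I)&:=H(I)\,|I|^{\gamma-1/\kappa}\|m_\alpha\|_{L^\kappa(I)}+\osc(\tilde N,I)+\osc(\tilde M_\alpha,I).
\end{align*}
Note that $w_\alpha(I)\ge|I|^{1/2}$ and that $w_\alpha$ is monotone under inclusion.

Lemma \ref{L:det}(i), with \eqref{two} and \eqref{four}, gives $\osc(G,I_t)\le Cw_\alpha(I)$ and $\osc(\Delta,I_t)\le C\rho(t)w_\alpha(I)$. By the energy bound,
$$\int_{I_t}|G-\hat G|\,|B(s,\hat X)|\dd s\le C\rho(t)\|m_\alpha\|_{L^2(I)}\le C\rho(t)w_\alpha(I).$$
We insert these bounds and \eqref{abel} into \eqref{ito}, and apply Lemma \ref{L:det}(ii) to its last term. For all dyadic $I$ and all $t\le\tau$, the result is
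\begin{equation}\label{oscY}
\osc(Y_\alpha,I_t)\le C\rho(t)w_\alpha(I)+C\sum_{I'\subset I}w_\alpha(I')\osc(D,I'_t).
\end{equation}

\emph{Step 3: the size of the weights.} The drift parts of the stopped solutions are $\frac12$-H\"older with constant $\sqrt R$. Kolmogorov's criterion therefore gives $(\E H(I)^n)^{1/n}\le C_n|I|^{1/2-\gamma}$ for every $n$. By the H\"older and Burkholder--Davis--Gundy inequalities, and since $m_\alpha\ge1$,
$$\E\,w_\alpha(I)^\nu\le C|I|^{\nu/2}\Big(\frac1{|I|}\E\int_Im_\alpha^\kappa\dd t\Big)^{\nu/\kappa}\le C|I|^{\nu/2-1}\,\E\int_Im_\alpha^\kappa\dd t.$$
Put
$$w(I):=\Big(\int w_\alpha(I)^2\mu(\mathrm{d}\alpha)\Big)^{1/2},\qquad\Sigma_j:=\sum_{I\in\cD_j}|I|^{1-\nu/2}w(I)^\nu.$$
Then $\sup_j\E\Sigma_j<\infty$. Hence, almost surely, $\sum_j(1+j)^{-2}\Sigma_j<\infty$ and, by Fatou's lemma, $\liminf_LL^{-1}\sum_{j\le L}\Sigma_j^{2/\nu}<\infty$. Fix $0<\eps<1/2-1/\nu$. Using H\"older's inequality for the second bound below, we obtain a.s.\ a finite $K$ and infinitely many $L$ such that, for all dyadic $I$ and $J$,
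\begin{equation}\label{wb}
w(I)\le K|I|^\eps,\qquad\sum_{j\le L}\ \sum_{I'\in\cD_j,\ I'\subset J}w(I')^2\le K|J|^{1-2/\nu}L.
\end{equation}

\emph{Step 4: a pathwise Gronwall argument.} Fix a sample for which all of the above holds, and suppose that $\rho(\tau)>0$. Let $S:=\max\{t:\rho(t)=0\}<\tau$. Then $D$, $N$ and the $Y_\alpha$ vanish up to $S$. Let $J$ be a dyadic interval with $\min J\le S<\max J$. We take it so short that $J\subset[0,\tau]$ and that the bound on $V$ in \ref{struct} holds on $J$.

From now on $t\in J$ and all dyadic intervals are contained in $J$. Constants may depend on the sample, but not on $J$, $t$ or $L$. Define
$$\Gamma(t):=\sum_Iw(I)\osc(D,I_t).$$
Since $D$ has bounded variation, \eqref{wb} shows that $\Gamma(t)$ is finite and that the generations $j>L$ contribute at most $C2^{-\eps L}$.

Write $I'\sim_\alpha I$ if $|I'|=|I|$ and $I'$ meets $\theta_\alpha(I)$. By the two-sided bound on $\theta_\alpha$, each $I$ is related to at most $c+2$ intervals $I'$, and each $I'$ to at most $c+2$ intervals $I$. Put $t_I:=t\wedge\max I$. Since $\theta_\alpha(s)\le s$ and $Y_\alpha$ vanishes to the left of $J$,
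$$\osc(Y_\alpha\circ\theta_\alpha,I_t)\le\sum_{I'\sim_\alpha I}\osc(Y_\alpha,I'_{t_I}).$$
The term with $V$ in \eqref{Drep} oscillates on $I_t$ by at most $C|I|\rho(t_I)\le Cw(I)\rho(t_I)$. Thus \eqref{Drep} and \eqref{oscY} give
\begin{equation}\label{oscD}
\osc(D,I_t)\le C\bar w(I)\rho(t_I)+C\Gamma_I(t),
\end{equation}
where
\begin{align*}
\bar w(I)&:=w(I)+\int\sum_{I'\sim_\alpha I}w_\alpha(I')\,\mu(\mathrm{d}\alpha),\\
\Gamma_I(t)&:=\int\sum_{I'\sim_\alpha I}\ \sum_{I''\subset I'}w_\alpha(I'')\osc(D,I''_t)\,\mu(\mathrm{d}\alpha).
\end{align*}
The bounded multiplicities and the monotonicity of $w_\alpha$ imply, for every $j$,
\begin{equation}\label{mult}
\bar w(I)\le Cw(J),\qquad\sum_{I\in\cD_j}\bar w(I)^2\le C\sum_{I\in\cD_j}w(I)^2,\qquad\sum_{I\in\cD_j}\Gamma_I(t)\le C\Gamma(t).
\end{equation}

Taking $I=J$ in \eqref{oscD} and \eqref{abel} gives
$$\rho(t)\le C|J|^\eps\rho(t)+C\Gamma(t).$$
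Next insert \eqref{oscD} into the generations $j\le L$ of $\Gamma(t)$. Since $\sum_j\max_{I\in\cD_j}w(I)\le C|J|^\eps$, we get
$$\Gamma(t)\le C2^{-\eps L}+C\sum_{j\le L}\ \sum_{I\in\cD_j,\ \min I<t}w(I)\bar w(I)\rho(t_I)+C|J|^\eps\Gamma(t).$$
Each generation has at most one interval with $\min I<t\le\max I$. Together these intervals contribute at most $C|J|^\eps\rho(t)$. If $J$ is short enough, all terms with the factor $|J|^\eps$ can be absorbed, and
$$\rho(t)\le C2^{-\eps L}+C\sum_{j\le L}\ \sum_{I\in\cD_j,\ \max I<t}w(I)\bar w(I)\,\rho(\max I),\qquad t\in J.$$
Apply the discrete Gronwall lemma, then the Cauchy--Schwarz inequality, \eqref{mult} and \eqref{wb}. For infinitely many $L$,
$$\rho(\max J)\le C2^{-\eps L}\exp\big(C|J|^{1-2/\nu}L\big).$$
If $J$ is also so short that $C|J|^{1-2/\nu}<\eps\log2$, letting $L\to\infty$ gives $\rho(\max J)=0$. This contradicts $S<\max J$.
\end{proof}

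\begin{proof}[Proof of Theorem \ref{T:st}]
Strong solutions exist by Theorem \ref{T:ex} and the Yamada--Watanabe theorem; the version in \cite{Ku} allows the finite energy constraint. Clearly (c) implies (b).

Assume (a). We pass from convergence in law to convergence in probability, in the spirit of \cite{GK}. Since $\sigma$ is invertible, the law of a solution determines its joint law with the driving Brownian motion. Hence Lemma \ref{L:lim} gives $(X^y,W)\to(X^x,W)$ in law on every bounded time interval. Write $X^x=\mathcal S(W)$, and choose a continuous map $\mathcal S'$ with $\E[1\wedge\|\mathcal S(W)-\mathcal S'(W)\|_\infty]\le\eta$. Then
$$\lim_{y\to x}\E\big[1\wedge\|X^y-\mathcal S'(W)\|_\infty\big]\le\eta.$$
As $\eta$ is arbitrary, $X^y\to X^x$ in probability. The moment bounds of Theorem \ref{T:ex} and Lemma \ref{L:ac} now give (c).

Assume (b). By Lemma \ref{L:ac} with $T=r$, $\sigma(s,X^y(s))\to\sigma(s,X^x(s))$ in probability for $0<s<r$. So the stochastic integrals in \eqref{eq} converge, and therefore $\Phi_t(X^y)\to\Phi_t(X^x)$ in probability for $t<r$. Given $\eta,\eta'>0$, choose a continuous $\Psi$ with $Q^x(\Psi\ne\Phi_t)<\eta'$. Then $Q^y(|\Phi_t-\Psi|>\eta)\le2\eta'$ for $y$ near $x$. By Lemma \ref{L:ac}(i),
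$$P^y(|\Phi_t-\Psi|>\eta)\le2\lambda\eta'+C/\log\lambda.$$
Choosing $\lambda$ large and then $\eta'$ small proves (a).
\end{proof}

The last proof uses Tsirelson's idea \cite{Ts} of a cascade of time steps accumulating at $0$. For non-uniqueness without memory, for drifts of negative regularity, see \cite{HR}.

\begin{proof}[Proof of Theorem \ref{T:os}]
For two solutions, $\rho(t)=\sup_{s\le t}|X(s)-\hat X(s)|$ satisfies $\rho(t)\le\int_0^t\varpi(\rho(s))\dd s$. If $\int_0^1\mathrm{d}u/\varpi(u)=\infty$, Osgood's lemma gives $\rho=0$.

Now let the integral be finite, so that $\sum_n2^{-n}/\varpi(2^{-n})<\infty$. It suffices to treat $d=1$. There is a constant $C_0\ge1$ such that, for every Gaussian $\xi$ of variance at least $1$ and all $v\in\R$, $\lambda\ne0$,
\begin{equation}\label{sin}
\E|\sin(v+\lambda\cos\xi)|^{-1/4}\le C_0(1+|\lambda|^{-1/4}).
\end{equation}
Indeed, the density of $\cos\xi$ is at most $C(1-s^2)^{-1/2}$, which lies in $L^{3/2}(-1,1)$. Also $\int_{-1}^1|\sin(v+\lambda s)|^{-3/4}\dd s\le C(1+|\lambda|^{-3/4})$. H\"older's inequality gives \eqref{sin}.

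Put $A:=(2C_0)^4$, $h_n:=A2^{1-n}/\varpi(2^{-n})$ and $t_n:=\sum_{i\ge n}h_i$. Choose $n_0$ such that $t_{n_0}<r$ and $4^nh_n\ge1$ for $n\ge n_0$. For $t\in(t_{n+1},t_n]$ with $n\ge n_0$, set
$$\theta(t):=t_{n+1},\qquad b(t,z):=\tfrac12\varpi(2^{-n})\sin(2^{n+1}z).$$
For other $t$, set $\theta(t):=t$ and $b:=0$. By concavity,
$$|b(t,z)-b(t,z')|\le\varpi(2^{-n})\min(1,2^n|z-z'|)\le\varpi(|z-z'|).$$

For $m>n_0$, let $X^m=W$ and $\hat X^m=W-\pi2^{-m}$ on $[0,t_m]$. After $t_m$ let both follow the equation, which is solved step by step. Put
$$v_n:=2^{n-1}(X^m-\hat X^m)(t_n),\qquad\xi_n:=2^{n-1}(X^m+\hat X^m)(t_n).$$
Then $v_m=\pi/2$ and
$$v_n=\tfrac12v_{n+1}+A\sin v_{n+1}\cos\xi_{n+1},\qquad n_0\le n<m.$$
Given $W$ up to time $t_{n+2}$, the value $v_{n+1}$ is known and $\xi_{n+1}$ is Gaussian with variance $4^{n+1}h_{n+1}\ge1$. By \eqref{sin},
$$\E|\sin v_n|^{-1/4}\le C_0+\tfrac12\E|\sin v_{n+1}|^{-1/4}.$$
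Hence $\E|\sin v_{n_0}|^{-1/4}\le2C_0$ for all $m$.

The triples $(X^m,\hat X^m,W)$ are tight because $b$ is bounded. Let $(X,\hat X,W)$ be a limit in law. Then $W$ is a Brownian motion in the joint filtration. Since $b(t,\cdot)$ is continuous, $X$ and $\hat X$ both solve \eqref{eq} with $x=0$. By Fatou's lemma the last bound persists in the limit, so $X(t_{n_0})\ne\hat X(t_{n_0})$ a.s.
\end{proof}

\appendix
\section{Appendix}
We call $a$ \emph{regular} if it satisfies the bounds in \ref{ell} and is uniformly continuous in space, uniformly on bounded time intervals.

\begin{Theorem}\label{A:free}
If $a$ is regular, then \ref{ell} holds. Under \ref{ell}, the following hold.
\begin{enumerate}
\item[(i)] The laws $P_{s,z}$ exist and form a measurable Markov family. A drift-free solution up to a stopping time can be continued to a global weak solution.
\item[(ii)] For $p=q=d+1$,
$$\sup_{s\le T,\,z}\E_{P_{s,z}}\int_s^T|g(t,\omega(t))|\dd t\le C\|g\|_{L^q_p(T)}.$$
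If $a$ is regular, this holds for all $p,q\in(1,\infty)$ with $d/p+2/q<2$.
\item[(iii)] For $t>s$, the law of $\omega|_{[t,\infty)}$ under $P_{s,z}$ is continuous in $z$ in total variation.
\end{enumerate}
\end{Theorem}
\begin{proof}
For the first sentence and (i), see \cite[Chapters 6 and 7]{SV} and \cite[Section 2.6]{K80}. For (ii), see \cite[Chapter 2]{K80} and \cite[Theorem 1.4]{XXZZ}.

For (iii), mollify $a$. For the mollified coefficients and bounded continuous $f$, the Krylov--Safonov estimate \cite{KS} gives
$$|\E_{P_{s,z}}f(\omega(t))-\E_{P_{s,z'}}f(\omega(t))|\le C\|f\|_\infty|z-z'|^\delta,$$
where $C,\delta>0$ depend only on $d$, $\Lambda$ and $t-s$. The approximating laws converge weakly to $P_{s,z}$, by \cite[Section 2.6]{K80} and uniqueness. So the bound holds for $a$ itself. The Markov property extends it to bounded functions of $\omega|_{[t,\infty)}$.
\end{proof}

\begin{Theorem}\label{A:pde}
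Let $a$ be regular, $(p,q)$ subcritical and $f\in L^q_p(T)$. The equation
$$\partial_tU+\frac12\sum_{i,j}a^{ij}\partial_i\partial_jU=f,\qquad U(T,\cdot)=0,$$
has a unique solution with $U,\partial_tU,\nabla^2U\in L^q_p(T)$. The functions $U$ and $\nabla U$ are continuous, and
$$\|\nabla U\|_\infty+\|\partial_tU\|_{L^q_p(T)}+\|\nabla^2U\|_{L^q_p(T)}\le C\|f\|_{L^q_p(T)}.$$
\end{Theorem}
\begin{proof}
Solvability in mixed norms is in \cite[Section 3]{XXZZ} and \cite{DK}. Continuity and the gradient bound follow from \cite[Lemma 10.2]{KR}.
\end{proof}

The following is a parabolic version of a standard pointwise inequality for Sobolev functions.

\begin{Lemma}\label{A:max}
For $U$ as in Theorem \ref{A:pde}, there is a Borel function $\mm$ with values in $[0,\infty]$ and $\|\mm\|_{L^q_p(T)}\le C\|f\|_{L^q_p(T)}$ that has the following property. For all distinct $\zeta=(t,z)$ and $\zeta'=(t',z')$, with $h:=|z-z'|+|t-t'|^{1/2}$,
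$$|U(\zeta')-U(\zeta)-\nabla U(\zeta)(z'-z)|+h|\nabla U(\zeta')-\nabla U(\zeta)|\le Ch^2\big(\mm(\zeta)+\mm(\zeta')\big).$$
\end{Lemma}
\begin{proof}
Extend $U$ by $0$ to $t>T$ and evenly to $t<0$. Put $g:=|\partial_tU|+|\nabla^2U|$. Let $\mm(\zeta)$ be the supremum of the averages of $g$ over the cylinders
$$\mathcal Z_h(\zeta):=(t-h^2,t+h^2)\times\{y:|y-z|<h\},\qquad h>0.$$
This function is dominated by the maximal function in time of the maximal function in space of $g$. The norm bound therefore follows from the Hardy--Littlewood and Fefferman--Stein inequalities \cite{FS}.

By the parabolic Poincar\'e inequality \cite[Section 4.2]{K08}, there is an affine function $\pi_h$ of the space variable with
$$\int_{\mathcal Z_h(\zeta)}\big(|U-\pi_h|+h|\nabla U-\nabla\pi_h|\big)\le Ch^2\int_{\mathcal Z_h(\zeta)}g.$$
Averaging over $\mathcal Z_{h/2}(\zeta)$ gives $|\pi_h(z)-\pi_{h/2}(z)|+h|\nabla\pi_h-\nabla\pi_{h/2}|\le Ch^2\mm(\zeta)$. Sum over the radii $2^{-n}h$ and use the continuity of $U$ and $\nabla U$. For every $h>0$ this yields
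$$|\pi_h(z)-U(\zeta)|+h|\nabla\pi_h-\nabla U(\zeta)|\le Ch^2\mm(\zeta).$$
The same holds at $\zeta'$, with affine functions $\pi'_h$.

For $h$ as in the statement, $\mathcal Z_h(\zeta')\subset\mathcal Z_{2h}(\zeta)$. Averaging over the smaller cylinder gives $|\pi'_h(z')-\pi_{2h}(z')|+h|\nabla\pi'_h-\nabla\pi_{2h}|\le Ch^2\mm(\zeta)$. The claim follows by the triangle inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} S.~Bachmann. Well-posedness and stability for a class of stochastic delay differential equations with singular drift. \emph{Stoch. Dyn.} 18:1850019, 2018.
\bibitem{B2} S.~Bachmann. On the strong Feller property for stochastic delay differential equations with singular drift. arXiv:1709.05648.
\bibitem{B3} S.~Bachmann. On the strong Feller property and well-posedness for SDEs with functional, locally unbounded drift. arXiv:1808.05629.
\bibitem{BLM} O.~Butkovsky, K.~L\^e and T.~Matsuda. Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts. arXiv:2611.16344.
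\bibitem{CG} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{CD} G.~Crippa and C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616, 2008.
\bibitem{Da} A.~M.~Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.}, 2007.
\bibitem{DM} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilit\'es et potentiel, Chapitres IX \`a XI}. Hermann, 1983.
\bibitem{DK} H.~Dong and D.~Kim. On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights. \emph{Trans. Amer. Math. Soc.} 370, 2018.
\bibitem{ERS} A.~Es-Sarhir, M.-K.~von Renesse and M.~Scheutzow. Harnack inequality for functional SDEs with bounded memory. \emph{Electron. Commun. Probab.} 14, 2009.
\bibitem{FS} C.~Fefferman and E.~M.~Stein. Some maximal inequalities. \emph{Amer. J. Math.} 93, 1971.
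\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} 180, 2010.
\bibitem{GK} I.~Gy\"ongy and N.~V.~Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105, 1996.
\bibitem{HR} E.~Hess-Childs and K.~Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.
\bibitem{Hu} X.~Huang. Strong solutions for functional SDEs with singular drift. \emph{Stoch. Dyn.} 18:1850015, 2018.
\bibitem{K80} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{K86} N.~V.~Krylov. Estimates of the maximum of the solution of a parabolic equation and estimates of the distribution of a semimartingale. \emph{Mat. Sb.} 130(172), 1986.
\bibitem{K08} N.~V.~Krylov. \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. Amer. Math. Soc., 2008.
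\bibitem{KR} N.~V.~Krylov and M.~R\"ockner. Strong solutions of stochastic equations with singular time dependent drift. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44, 1980.
\bibitem{Ku} T.~G.~Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{MS} B.~Maslowski and J.~Seidler. Probabilistic approach to the strong Feller property. \emph{Probab. Theory Related Fields} 118, 2000.
\bibitem{RZ} M.~R\"ockner and G.~Zhao. SDEs with critical time dependent drifts: strong solutions. arXiv:2103.05803.
\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{Ts} B.~S.~Tsirelson. An example of a stochastic differential equation that has no strong solution. \emph{Teor. Veroyatnost. i Primenen.} 20, 1975.
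\bibitem{Ver} A.~Ju.~Veretennikov. Strong solutions of stochastic differential equations. \emph{Teor. Veroyatnost. i Primenen.} 24, 1979.
\bibitem{WY} F.-Y.~Wang and C.~Yuan. Harnack inequalities for functional SDEs with multiplicative noise and applications. \emph{Stochastic Process. Appl.} 121, 2011.
\bibitem{WYZ} F.-Y.~Wang, C.~Yuan and X.-Y.~Zhao. Path-distribution dependent SDEs: well-posedness and asymptotic log-Harnack inequality. arXiv:2502.13353.
\bibitem{XXZZ} P.~Xia, L.~Xie, X.~Zhang and G.~Zhao. $L^q(L^p)$-theory of stochastic differential equations. \emph{Stochastic Process. Appl.} 130, 2020; arXiv:1908.01255.
\bibitem{Zh} X.~Zhang. Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. \emph{Electron. J. Probab.} 16, 2011.
\bibitem{Zv} A.~K.~Zvonkin. A transformation of the phase space of a diffusion process that will remove the drift. \emph{Mat. Sb.} 93(135), 1974.
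\end{thebibliography}
\end{document}
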